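\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\Ht}{\widetilde{\mathcal H}}
\newcommand{\Hh}{\widehat{\mathcal H}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\W}{\mathrm W}
\newcommand{\hf}{\tfrac12}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Res}{Res}

\title{Quasi-exactly solvable `discrete' quantum mechanics\\ in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hamiltonians of one-dimensional `discrete' quantum mechanics
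which preserve a subspace of dimension $n$ and codimension $c$ in the
polynomials of bounded degree, whenever $n\ge4c+3$. The case $c=0$ contains
the theorem of Odake and Sasaki. In general the Hamiltonian is a deformation
of one with $c=0$ by a single polynomial, subject to finitely many algebraic
equations. We prove that solutions, including hermitian ones, exist in every
codimension. The threshold is optimal for $c\le2$, and within a factor two for
all $c$. It comes from an inequality which holds for difference operators of
any order and is sharp in every codimension. For $n\ge4c+5$ the postulates on
the sinusoidal coordinate can be dropped as well.
\end{abstract}

\section{Introduction}

A quantum system is {\em quasi-exactly solvable\/} (QES) when finitely many of
its eigenstates can be found algebraically \cite{turb}. The usual mechanism is
that a similarity transform $\Ht$ of the Hamiltonian preserves a finite
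dimensional space of polynomials. For `discrete' quantum mechanics, where $\Ht$
is a second order difference operator, a uniform construction was given by Odake
and Sasaki \cite{os}. Its ingredients are a {\em sinusoidal coordinate\/}
$\eta(x)$ and a polynomial of degree $L$. They showed that for $L\le4$ the
operator can be made to preserve the space $\cV_M$ of polynomials of degree at
most $M$ in $\eta(x)$, and that for $L\ge5$ it cannot. Related operators arise
from $U_q(sl_2)$ \cite{wz}, from the Sklyanin algebra \cite{rr} and as difference
analogues of the Heun operator \cite{vd,take,tvz}.

Both halves of this theorem presuppose that the invariant space is the whole of
$\cV_M$ and that the coordinate is sinusoidal. Neither requirement belongs to
the notion of quasi-exact solvability. For differential operators, further
systems are known to come from spaces of monomials \cite{pt,lmpz} and from
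subspaces of codimension one \cite{gkm}. Exactly solvable systems with missing
degrees are the subject of the theory of exceptional polynomials
\cite{osx,ggm}. As for the coordinate, Vinet and Zhedanov \cite{vz} derived its
form from the existence of an eigenpolynomial of each degree. We know of no
published classification of difference operators with a single invariant
subspace of positive codimension.

In this paper the invariant space is an {\em arbitrary\/} subspace
$U\subseteq\cV_M$, of dimension $n$ and codimension $c$, and no form is assumed
for the potential functions. We show that if $n\ge4c+3$, then $\Ht$ is a
deformation, by one polynomial $\Xi$, of an operator with $L\le4$ or of its
elliptic analogue. The deformed Schr\"odinger equation involves an operator of
\cite{os} with $L$ up to $4+2\deg\Xi$, but the energy is multiplied by
$\Xi(x+\hf)\Xi(x-\hf)$. In this way the barrier at $L=5$ is passed. We prove that
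such Hamiltonians exist for every $c$, on open sets of parameters. For
$n\ge4c+5$ the coordinate is forced to be sinusoidal or elliptic.

Several ideas are borrowed. The sequence of polynomials which we attach to $U$ is
the {\em frame\/} of Mukhin and Varchenko \cite{mv}. The passage between
subspaces and modules of operators is modelled on Cannings and Holland \cite{ch}.
The normal form is a difference counterpart of the natural gauge of \cite{ggm}.
The equations for the zeros of $\Xi$ are relatives of the locus equations of
\cite{amm,dg,zab}. The new step is to play a Pl\"ucker formula for the frame
against the order of the operator.

Section two fixes the setting, and the main results are stated in
\S\ref{sec:main}. Section three proves the basic inequality for operators of any
order. In section four we derive the normal form (\S\ref{sec:nf}), make its
equations explicit (\S\ref{sec:locus}) and remove the assumption on the
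coordinate (\S\ref{sec:coord}). Existence and hermitian examples occupy section
five. The last section gives the resulting recipe and the remaining questions.
The Appendix shows to what extent the bounds are optimal.

\section{`Discrete' Quantum Mechanics}

After a complex rescaling of $x$, both the real and the pure imaginary shifts
become $e^{\pm\partial}f(x)=f(x\pm1)$. An operator of {\em order\/} $r$ is a sum
$\sum_{i=0}^ra_i(x)e^{(i-r/2)\partial}$ with meromorphic coefficients, any of
which may vanish. We call $(a_r,a_0)$ its {\em extreme coefficients\/}. The
`Hamiltonians' of \cite{os}, compensation terms included, have $r=2$. We write
\begin{equation}
 f^{\pm}(x)\eqdef f(x\pm\hf),\qquad
 f^{[k]}(x)\eqdef\prod_{i=1}^kf(x_i),\qquad x_i\eqdef x+i-\tfrac{k+1}2,
\end{equation}
with $f^{[0]}=1$ and $f^{[-1]}=1/f$.

\subsection{coordinates}

Except in Theorem \ref{thm3} and its proof, the coordinate is one of
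\begin{equation}
 \eta(x)=x,\quad x^2,\quad e^{hx},\quad \cosh hx,\quad \wp(hx).
 \label{list}
\end{equation}
We always assume that no positive integer is a period of $\eta$. The first four
will be called sinusoidal. Up to affine changes of $x$ and $\eta$ they cover the
thirteen coordinates listed in \cite{os}.

Write $\eta=u/v$, with $v=1$ in the sinusoidal cases and $v=\sigma(hx)^2$ in the
elliptic case. Put $\br{x,y}\eqdef u(x)v(y)-v(x)u(y)$ and $\omega\eqdef u'v-uv'$.
In the elliptic case $\br{x,y}=-\sigma(hx+hy)\sigma(hx-hy)$. In all five cases one
checks directly that
\begin{align}
 \br{x+t,y}\br{x-t,y}&=\br{x,y+t}\br{x,y-t},\label{mult}\\
 \br{x+t,x-t}&=\kappa_t\,\omega(x),\qquad
 \kappa_t\ne0\ \text{ for }2t\in\mathbb Z\setminus\{0\}.\label{diff}
\end{align}
Let $\cV_m$ be the space of forms (homogeneous polynomials) of degree $m$ in
$u,v$, and $\cK_m$ the space of homogeneous rational functions of degree $m$.
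Their zeros and poles are counted on the projective line $\mathbb P^1$ of
$\eta$, including $\infty$. For $v=1$, $\cV_m$ is the space used in \cite{os}.
Factorising into linear forms and using \eqref{mult}, we see that $f\in\cV_m$
implies $f^{[k]}\in\cV_{km}$.

A {\em string\/} is a set $\eta(y+\frac12\mathbb Z)\subset\mathbb P^1$, or a single
value omitted by $\eta$. The omitted values are $\infty$ in the sinusoidal cases,
and also $0$ for $e^{hx}$. The strings partition $\mathbb P^1$. We write
$\deg_Of$ for the number of zeros of $f$ on the string $O$. By \eqref{mult},
$\deg_Of^{[k]}=k\deg_Of$.

\subsection{regular operators and the defect}

Let $\cR_m(O)\subset\cK_m$ consist of the elements with no pole on $O$. An
operator from $\cK_m$ to $\cK_{m'}$ is {\em regular on\/} $O$ if it maps
$\cR_m(O)$ into $\cR_{m'}(O)$. It is {\em regular\/} if this holds on every
string. A regular operator maps $\cV_m$ into $\cV_{m'}$. The converse holds when
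the order is at most $m$, by the interpolation formula \eqref{interp} below.

A second order operator $\Ht_0$ preserving $\cV_{M_0}$, $M_0\ge2$, will be called
{\em undeformed\/}. We denote its extreme coefficients by $(V_+,V_-)$. For
sinusoidal $\eta$, solving for the coefficients in terms of the polynomials
$\Ht_01$, $\Ht_0\eta$, $\Ht_0\eta^2$ gives
\begin{equation}
\begin{gathered}
 \Ht_0=V_+(e^{\partial}-1)+V_-(e^{-\partial}-1)+(\text{a polynomial in }\eta),\\
 V_\pm(x)=\frac{\sum_{k+l\le L}v_{k,l}\,\eta(x)^k\eta(x\pm1)^l}
 {\bigl(\eta(x\pm1)-\eta(x)\bigr)\bigl(\eta(x\pm1)-\eta(x\mp1)\bigr)}.
\end{gathered}
\label{os}
\end{equation}
By \S4 of \cite{os}, these are the operators constructed there with $L\le4$,
allowing complex parameters and an additive constant. For elliptic $\eta$ the
undeformed operators are of van Diejen type \cite{vd,rr}; their explicit form
will not be needed.

Now let $\Ht$ be any operator on $\cK_M$. Let $\cW(O)$ be the largest
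$\Ht$-invariant subspace of $\cR_M(O)$. We define the {\em defect\/} by
\begin{equation}
 \delta(O)\eqdef\dim\bigl(\cR_M(O)/\cW(O)\bigr),\qquad
 \delta(\Ht)\eqdef\sum_O\delta(O),
\end{equation}
and call $O$ {\em singular\/} if $\delta(O)=\infty$. The defect is a sum of local
quantities. The space $\bigcap_O\cW(O)$ is an invariant subspace of $\cV_M$, of
codimension at most $\delta(\Ht)$.

\subsection{deformed potential functions}
\label{sec:main}

The first result says that a large invariant subspace can arise only for this
local reason.

\begin{thm}\label{thm1}
Let $\Ht$ have order $r\ge1$ and preserve a subspace $U\subseteq\cV_M$ of
dimension $n>r$ and codimension $c$. Then $\Ht$ acts on $\cK_M$, and the number
$s$ of its singular strings satisfies
\begin{equation}
 s\sum_{1\le j<n/r}(n-jr)\le nc.\label{bound}
\end{equation}
If $n>r(2c+1)$, then $\delta(\Ht)\le2c$. If $n>\frac r2(c+1)(c+2)$, then
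$\delta(\Ht)\le c$.
\end{thm}

Thus, once $M+1-c>\frac r2(c+1)(c+2)$, an operator of order $r$ on $\cK_M$ has an
invariant subspace of codimension at most $c$ in $\cV_M$ if and only if its
defect is at most $c$. For Hamiltonians we obtain the following explicit form,
which is the main result.

\begin{thm}\label{thm2}
Let $\Ht$ have order two and preserve a subspace $U\subseteq\cV_M$ of dimension
$n$ and codimension $c$, with $n\ge4c+3$. Then there are an integer
$0\le c_0\le2c$, an undeformed operator $\Ht_0$ with $M_0=M-c_0$, a non-zero form
$\Xi$ of degree $d\le c_0(c_0+1)$ and a non-zero $G\in\cK_{d-c_0}$ with the following
properties. We have $GU\subseteq\cV_{M_0+d}$ and
\begin{equation}
 \Hh\eqdef G\circ\Ht\circ G^{-1}
 =V_+\frac{\Xi^-}{\Xi^+}\,e^{\partial}+V_-\frac{\Xi^+}{\Xi^-}\,e^{-\partial}+Y(x).
 \label{nf}
\end{equation}
The operator $\cB\eqdef\Xi^+\Xi^-\Hh:\cK_{M_0+d}\to\cK_{M_0+3d}$ is regular, and
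\begin{equation}
 \Hh^{\,j}\circ\Xi^+\Xi^-:\ \cK_{M_0-d}\to\cK_{M_0+d}\quad\text{is regular}
 \label{tm}
\end{equation}
for all $j\ge1$. If $n>(c+1)(c+2)$, then $c_0\le c$.

Conversely, if an operator $\Hh$ of the form \eqref{nf} satisfies \eqref{tm} for
$j\le2d+1$, then it does so for all $j$, and it preserves a subspace of
codimension at most $2d$ in $\cV_{M_0+d}$.
\end{thm}

The regularity of $\cB$ fixes $Y$ up to an element of $\cV_{2d}/(\Xi^+\Xi^-)$.
Hence only finitely many unknowns and equations remain. They are written out
for non-resonant $\Xi$ in \S\ref{sec:locus}. For sinusoidal $\eta$, the operator
$\cB$ has the form \eqref{os} with $L\le4+2d$.

The list \eqref{list} is itself a consequence of quasi-exact solvability.

\begin{thm}\label{thm3}
Let $\eta$ be any meromorphic function on $\mathbb C$ with no positive integer
period. Let $\Ht$ have order two, with both extreme coefficients non-zero.
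Suppose that it preserves a subspace of $\mathrm{Span}[1,\eta,\ldots,\eta^M]$ of
dimension $n$ and codimension $c$, with $n\ge4c+5$. Then the field
$\mathbb C(\eta(x),\eta(x+1))$ is shift invariant and contains the coefficients of
$\Ht$. An isomorphism of fields over $\mathbb C$, commuting with the shift, takes
$\eta$ to a M\"obius transform of one of the coordinates \eqref{list}.
\end{thm}

Multiplication by the $M$-th power of the denominator of this M\"obius transform,
a linear form in $u,v$, then puts us in the situation of Theorem \ref{thm2}.

\section{Casoratians of an Invariant Subspace}

\subsection{frame}

Let $U\subseteq\cV_M$ have dimension $n$ and codimension $c$. For
$f_1,\ldots,f_k\in U$ define
\begin{equation}
 \W[f_1,\ldots,f_k]\eqdef\frac{\det\bigl(f_i(x_j)\bigr)}{\prod_{i<j}\br{x_j,x_i}}.
\end{equation}
As a function of the $k$ points this is a symmetric form of degree $M+1-k$ in
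each. It is therefore a linear combination of products $g^{[k]}$ with
$g\in\cV_{M+1-k}$, and lies in $\cV_{k(M+1-k)}$. If $I$ is a list of $k-1$
functions, Jacobi's determinant identity and \eqref{diff} give
\begin{equation}
 \W\bigl[\W[I,g],\W[I,f]\bigr]=\frac{\kappa_{k/2}}{\kappa_{1/2}}\,\W[I]\,\W[I,g,f].
 \label{jac}
\end{equation}
Linearly independent elements have a non-zero Casoratian, by induction on their
number. Indeed, if $\W[I,g,f]=0$, then $\W[I,f]/\W[I,g]$ is a rational function of
$\eta$ with period one. It is thus a constant $\lambda$, and $\W[I,f-\lambda g]=0$.

Let $\tau_k$ be the greatest common divisor of all Casoratians of $k$ elements of
$U$, with $\tau_0=1$. Following \cite{mv}, define the frame by
\begin{equation}
 T_0\eqdef\tau_1,\quad T_k\eqdef\frac{\tau_{k+1}\tau_{k-1}}{\tau_k^{[2]}}
 \quad(1\le k<n),\qquad\text{so that}\quad
 \tau_k=\prod_{m=0}^{k-1}T_m^{[k-m]}.\label{frame}
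\end{equation}
Lemma \ref{lem1} will show that the $T_k$ have no poles. Since $\tau_n$ is the
Casoratian of a basis, it has degree $nc$. This gives the Pl\"ucker formula
\begin{equation}
 \sum_{m=0}^{n-1}(n-m)\deg T_m=nc.\label{pl}
\end{equation}

\subsection{operators on a string}
\label{sec:local}

Fix a string $O$. As it is countable, some $\ell\in\cV_1$ has no zero on it.
Choose a M\"obius transform $\zeta$ of $\eta$ with
$\br{x,y}=\ell(x)\ell(y)\bigl(\zeta(x)-\zeta(y)\bigr)$. Put $\cK=\cK_0$ and
$\cR=\cR_0(O)$. The ring $\cR$ is a localisation of $\mathbb C[\zeta]$, and its
maximal ideals $\mathfrak m_p$ correspond to the points $p\in O$.

When working on $O$, we divide elements of $\cK_m$ by $\ell^m$ and conjugate
operators accordingly. We also use $\zeta(x_j)-\zeta(x_i)$ in the denominator of
$\W$. Since $\ell^{[k]}/\ell^k$ is a unit of $\cR$, the formulas \eqref{jac} and
\eqref{frame} change only by units.

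The polynomial $\pi_k(Z)\eqdef\prod_{i=1}^k\bigl(Z-\zeta(x_i)\bigr)$ has
coefficients in $\cR$. For $f\in\cK$, let $J_kf$ be the polynomial of degree less
than $k$ which takes the value $f(x_i)$ at $Z=\zeta(x_i)$. It is obtained by
substituting $Z$ for $\zeta$ in $f$ and reducing modulo $\pi_k$. If $f\in\cR$, then
$J_kf\in\cR[Z]$, because the denominator $g$ of $f$ has the unit $g^{[k]}$ as its
resultant with $\pi_k$. Every operator $D$ of order $k-1$ satisfies
\begin{equation}
 Df=\sum_{i=0}^{k-1}(D\zeta^i)\times(\text{the coefficient of $Z^i$ in }J_kf).
 \label{interp}
\end{equation}
In particular, by \eqref{diff}, the coefficients of a regular second order
operator are holomorphic wherever $\omega^-\omega\,\omega^+\ne0$.

For $1\le k\le n$ we introduce the left $\cR$-modules
\begin{equation}
 \cD_k\eqdef\{D\text{ of order }k-1\mid D\cR\subseteq\cR\},\qquad
 \cN_k\eqdef\{D\text{ of order }k-1\mid DU\subseteq\cR\}.
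\end{equation}
By \eqref{interp}, $\cD_k$ is free of rank $k$. Cramer's rule reads
\[
 \W[f_1,\ldots,f_k]\,D=\sum_i\pm(Df_i)\,\W[f_1,\ldots,f_{i-1},f_{i+1},\ldots,f_k,\,\cdot\,].
\]
It shows that $\cN_k$ is generated by the operators
\begin{equation}
 E_I\eqdef\tau_k^{-1}\W[I,\,\cdot\,],\qquad I\in U^{k-1}.\label{gen}
\end{equation}
Hence $\cD_k\subseteq\cN_k\subseteq\tau_k^{-1}\cD_k$, and $\cN_k$ is free of rank
$k$. A product of such modules means the set of finite sums of products.

\begin{lem}\label{lem1}
For $1\le k<n$ we have $T_k\in\cR$ and
\[
 T_k\,\cN_{k+1}\subseteq\cD_2\cN_k\subseteq\cN_{k+1},\qquad
 \dim_{\mathbb C}\bigl(\cN_{k+1}/\cD_2\cN_k\bigr)\le\deg_OT_k.
\]
\end{lem}

\begin{proof}
The second inclusion is clear. For $I\in U^{k-1}$ and $g\in U$, \eqref{jac} gives
\[
 \W[E_Ig,\,\cdot\,]\circ E_I=(\text{a unit})\times\frac{\W[I]}{\tau_{k-1}}\,T_k\,E_{I,g}.
\]
The left side lies in $\cD_2\cN_k$. Fix $p\in O$. The lists $I$ for which
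$\W[I]/\tau_{k-1}$ is non-zero at $p$ are dense. The corresponding $E_{I,g}$
therefore still generate $\cN_{k+1}$. So the first inclusion holds after
localisation at each $p$, and hence holds. It implies $T_k\in\cR$.

Sending $D$ to the functional $f\mapsto(Df)(p)$ embeds
$\cN_j/\mathfrak m_p\cN_j$ in $U^*$. Indeed, if the functional vanishes, then
$(\zeta-\zeta(p))^{-1}D\in\cN_j$. Let $\zeta(p')$, $p'\in O$, be a root of the
polynomial $\pi_2$ evaluated at $p$. The operator $Bf=(J_2f)(\zeta(p'))$ lies in
$\cD_2$ and satisfies $(Bf)(p)=f(p')$. So the image of $\cD_2\cN_k$ at $p$ contains
the image of $\cN_k$ at $p'$, which has dimension $k$. Consequently
$\cN_{k+1}/\cD_2\cN_k$ is cyclic at every $p$. Since $T_k$ annihilates it, the
bound follows.
\end{proof}

Applied to $\mathrm{Span}[1,\zeta,\ldots,\zeta^k]$, the lemma gives
\begin{equation}
 \cD_{k+1}=\cD_2\cD_k.\label{DD}
\end{equation}
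We now return from operators to functions, by setting
\begin{equation}
 \cW_k\eqdef\{f\in\cK\mid\cN_kf\subseteq\cR\},\qquad
 P_k\eqdef\prod_{m=0}^{k-1}T_m^{[m+1]}.
\end{equation}

\begin{lem}\label{lem2}
We have $T_0\cR=\cW_1\supseteq\cW_2\supseteq\cdots\supseteq\cW_n$, and
\[
 \dim(\cW_k/\cW_{k+1})\le\deg_OT_k,\qquad P_k\cR\subseteq\cW_k.
\]
\end{lem}

\begin{proof}
Since $1\in\cD_3=\cD_2\cD_2$, the condition $f\in\cW_k$ is equivalent to
$\cD_2\cN_kf\subseteq\cR$. Thus $\cW_{k+1}\subseteq\cW_k$, and the quotient embeds in
$\mathrm{Hom}_{\cR}(\cN_{k+1}/\cD_2\cN_k,\cK/\cR)$. By Lemma \ref{lem1} this space has
dimension at most $\deg_OT_k$.

Next we claim that $\cD_k\circ g^{[k]}\subseteq g\,\cD_k$ for $g\in\cR$. It suffices
to take $g=\zeta-\zeta(p)$. By \eqref{mult}, the zeros of $g^{[k]}$ are then the
roots of $\pi_k$ evaluated at $p$, with the same multiplicities. So
$J_k(g^{[k]}f)$ vanishes at $p$ for all $f\in\cR$, and \eqref{interp} proves the
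claim.

Finally, $\cN_1\circ P_1=\cD_1$. If $\cN_k\circ P_k\subseteq\cD_k$, then
$T_k\cN_{k+1}\circ P_k\subseteq\cD_{k+1}$ by Lemma \ref{lem1}. Composing on the right
with $T_k^{[k+1]}$ and using the claim, we obtain
$\cN_{k+1}\circ P_{k+1}\subseteq\cD_{k+1}$.
\end{proof}

\subsection{bound on the defect}
\label{sec:pf1}

We prove Theorem \ref{thm1}. Since $\Ht\in\cN_{r+1}$, it acts on $\cK_M$. The
invariance of $U$ gives $\cN_k\Ht\subseteq\cN_{k+r}$, and hence
\begin{equation}
 \Ht\,\cW_{k+r}\subseteq\cW_k\qquad(k+r\le n).
\end{equation}
For $jr<n$, call $T_{(j-1)r+1},\ldots,T_{jr}$ the $j$-th {\em block\/} of the frame.
Suppose that the block beginning with $T_k$ has no zero on $O$. Then
$\cW_{k+r}=\cW_k$ by Lemma \ref{lem2}, so that
\begin{equation}
 \Ht\,\cW_k\subseteq\cW_k,\qquad \delta(O)\le\sum_{m<k}\deg_OT_m.\label{closed}
\end{equation}
A singular string therefore carries a zero of every block. A zero of the $j$-th
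block contributes at least $n-jr$ to \eqref{pl}. This proves \eqref{bound}.

Now let $n>r(2c+1)$, so that there are at least $2c+1$ blocks. If one of the
first $2c+1$ blocks consists of constants, let $T_k$ begin the first such block.
Otherwise put $k=r(2c+1)+1$. List the indices $0\le m<k$, each repeated
$\deg T_m$ times, as $m_1\le\cdots\le m_{c_0}$. Every block before $T_k$ occurs in
the list, so $m_i\le ri$. By \eqref{pl},
\begin{equation}
 jn-\tfrac r2\,j(j+1)\le nc\qquad(j\le c_0).\label{count}
\end{equation}
For $j=2c+1$ this would say $n\le r(2c+1)$. Hence $c_0\le2c$, and in particular a
block of constants does exist. Summing \eqref{closed} over all strings gives
$\delta(\Ht)\le c_0$. If $n>\frac r2(c+1)(c+2)$, then \eqref{count} fails for
$j=c+1$, so $c_0\le c$. Theorem \ref{thm1} is proved.

\section{Quasi-Exactly Solvable $\Ht$}

\subsection{normal form}
\label{sec:nf}

We first describe the extreme coefficients of operators on a string $O$. They are
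pairs $\phi=(\phi_1,\phi_2)$ of functions, which we multiply componentwise. Put
$S\phi\eqdef(\phi_1^+,\phi_2^-)$ and $\bar\phi\eqdef(\phi_2,\phi_1)$, and identify
a function $f$ with $(f,f)$. Write $\sym D$ for the extreme coefficients of $D$.
If $D$ has order $k-1$, then
\begin{equation}
 \sym(DD')=\sym D\cdot S^{k-1}\sym D'.\label{symprod}
\end{equation}
Let $\cA\eqdef\cR+\cR\,S\zeta$. It is a ring, because $S\zeta$ is a root of $\pi_2$.
It is stable under the bar, and it contains $Sf=(J_2f)(S\zeta)$ and
$S^{-1}f=\overline{Sf}$ for $f\in\cR$. Hence $S^{-1}\cA\subseteq\cA$. The bar
exchanges $S$ and $S^{-1}$, so $S\cA=\cA$. Put
\[
 \varphi\eqdef S\zeta-S^{-1}\zeta,\qquad
 \varphi_j\eqdef\varphi\cdot S\varphi\cdots S^{j-2}\varphi,\qquad\varphi_1\eqdef1.
\]
The two coefficients of $J_2$ have extreme coefficients $\varphi^{-1}$ and
$-\varphi^{-1}S^{-1}\zeta$. With \eqref{DD} this gives
\begin{equation}
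 \sym\cD_j=\varphi_j^{-1}\cA\qquad(j\ge2).\label{symD}
\end{equation}
Expanding the determinant shows that $\sym\W[I,\cdot\,]$ equals $S^{-1}\W[I]$
times a pair which depends only on the length of $I$. Apply \eqref{gen} both to
$U$ and to the span of powers of $\zeta$. Comparing the results, we find
\begin{equation}
 \cA\cdot\sym\cN_j=\frac{S^{-1}\tau_{j-1}}{\tau_j}\,\varphi_j^{-1}\cA.\label{symN}
\end{equation}

\begin{lem}\label{lem3}
Let $m'\ge m$. Suppose that, for every string, a given pair of functions is the
pair of extreme coefficients of a second order operator $\cK_m\to\cK_{m'}$ regular
on that string. Then it is the pair of extreme coefficients of a regular
operator.
\end{lem}

\begin{proof}
Take one of these operators. By \eqref{interp} it is regular on all but finitely
many strings. On each remaining string it becomes regular after adding an
element of $\cK_{m'-m}$. By partial fractions, a single element of $\cK_{m'-m}$ has
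all the required principal parts and no other pole.
\end{proof}

We now prove Theorem \ref{thm2}. Take $r=2$, let $k$ and $c_0$ be as in
\S\ref{sec:pf1}, and define
\begin{equation}
 \Xi\eqdef\prod_{m=0}^{k-1}T_m^{[m]},\qquad G\eqdef\prod_{m=0}^{k-1}T_m^{[m-1]}.
 \label{XiG}
\end{equation}
Then $d=\sum m_i\le c_0(c_0+1)$, and $G$ has degree $d-c_0$. Since $GT_0$ is a form,
$GU\subseteq\cV_{M_0+d}$. Counting shifts gives the identities
\[
 f^{[m-1]}f^{[m+1]}=(f^{[m]})^{[2]},\qquad
 (f^{[m-1]})^{[j]}f^{[j-m]}=(f^{[m]})^{[j-1]}\quad(j\ge m).
\]
As $T_k$ and $T_{k+1}$ are constants, it follows that, up to constant factors,
\begin{equation}
 GP_k=\Xi^+\Xi^-,\qquad G^{[j]}\tau_j=\Xi^{[j-1]}\quad(k-1\le j\le k+2).\label{hat}
\end{equation}
On every string $G\cW_k$ is $\Hh$-invariant, by \eqref{closed}. By Lemma \ref{lem2}
it lies between $\Xi^+\Xi^-\cR$ and $\cR$. This proves \eqref{tm}.

Let $\widehat\cN_j$ be the modules attached to $GU$, whose greatest common
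divisors are $G^{[j]}\tau_j$. By \eqref{symN} and \eqref{hat},
\[
 \cA\cdot\sym\widehat\cN_j=(\varphi_j\,S^{j-2}\Xi)^{-1}\cA\qquad(j=k,\ k+2).
\]
The inclusion $\widehat\cN_k\Hh\subseteq\widehat\cN_{k+2}$, together with
\eqref{symprod} and $\varphi_{k+2}=\varphi_k\,S^{k-1}\varphi_3$, now yields
\begin{equation}
 \frac{S\,\Xi}{S^{-1}\Xi}\,\sym\Hh\in\varphi_3^{-1}\cA=\sym\cD_3.\label{key}
\end{equation}
Define $V_\pm$ by \eqref{nf}, and let $\theta\eqdef\ell^+\ell^-/\ell^2$, a unit of
$\cR$. When the powers of $\ell$ are restored, the left side of \eqref{key} is
\[
 (V_+,V_-)\,(S^2\ell/\ell)^{M_0}\times(\theta\,S\theta)^d.
\]
The last factor is a unit of $\cA$. So Lemma \ref{lem3} provides a regular operator
$\Ht_0$ on $\cK_{M_0}$ with extreme coefficients $V_\pm$. Here
$M_0=n+c-1-c_0\ge2$.

To see that $\cB$ is regular, work on a string and consider
$\Hh\circ\Xi^+\Xi^--\cB$. It has no diagonal term, and its extreme coefficients are
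\[
 \phi=\sym\Hh\cdot S\,\Xi\cdot S\bigl(S^2\Xi-\overline{S^2\Xi}\,\bigr).
\]
Since $\psi-\bar\psi\in\varphi\cR$ for every $\psi\in\cA$, \eqref{key} gives
$\phi\in\varphi^{-1}\cA$. The operator sends $f\in\cR$ to the sum of the two
components of $\phi\,S^2f\in\varphi^{-1}\cA$. By \eqref{symD} this sum is $D1$ for
some $D\in\cD_2$, so it lies in $\cR$. Together with \eqref{tm} for $j=1$, this
shows that $\cB$ is regular.

For the converse, consider the increasing spaces
$\sum_{i=0}^j\Hh^{\,i}(\Xi^+\Xi^-\cR)$ for $j\le2d+1$. They lie in $\cR$, and the
first has codimension $2\deg_O\Xi\le2d$. So two consecutive ones coincide, and that
space is invariant. This gives \eqref{tm} for all $j$, and $\delta(\Hh)\le2d$.
Theorem \ref{thm2} is proved.

\paragraph{remark}
For any undeformed $\Ht_0$ and any $g\in\cV_{2d}$ there is a regular operator
$\cB_g:\cK_{M_0+d}\to\cK_{M_0+3d}$ with extreme coefficients $(V_+g^-,V_-g^+)$.
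Indeed, on a string this pair becomes
$\sym\Ht_0\cdot S^{-1}g\cdot(\theta^2S\theta)^d\in\sym\cD_3$, and Lemma \ref{lem3}
applies. We choose $\cB_g$ linear in $g$. The operators \eqref{nf} with regular
$\cB$ are then exactly
\begin{equation}
 \Hh=\frac1{\Xi^+\Xi^-}\bigl(\cB_{\Xi^2}+Q\bigr),\qquad Q\in\cV_{2d}.\label{ansatz}
\end{equation}

\subsection{locus equations}
\label{sec:locus}

Put $w(y)\eqdef V_+(y-\hf)V_-(y+\hf)$. We call $\Xi$ {\em non-resonant\/} if it is
proportional to $\prod_{j=1}^d\br{x,y_j}$, where
\begin{equation}
 \omega(y_j+t)\ne0\quad(t=0,\pm\hf,\pm1),\qquad
 w(y_j)\,\Xi'(y_j)\,\Xi(y_j+1)\,\Xi(y_j-1)\ne0.
\end{equation}
Primes denote derivatives in $x$. The $2d$ zeros $\eta(y_j\pm\hf)$ of $\Xi^+\Xi^-$
are then distinct.

Suppose that the form \eqref{XiG} is non-resonant. Then $T_m$ is constant for
$2\le m<k$, since otherwise $\Xi$ would have two zeros one step apart. Thus $GU$
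has no common zero, and $\Xi$ is the greatest common divisor of its Casoratians of
order two. By \eqref{gen}, the invariant space $G\cW_k=G\cW_2$ is cut out of $\cR$ by
conditions
\begin{equation}
 f(y_j+\hf)=\mu_jf(y_j-\hf),\qquad\mu_j\ne0,\label{cond}
\end{equation}
one for each zero $\eta(y_j)$ on the string.

Let us find when an operator \eqref{ansatz} with non-resonant $\Xi$ preserves the
spaces \eqref{cond}. The only possible poles of $\Hh f$ on the string are simple
ones at $y_j\pm\hf$. Drop the index $j$, and expand the extreme coefficients
$(a_+,a_-)$ of $\Hh$ as
\begin{align*}
 \mu\,a_+(y-\hf+\epsilon)&=\rho\,\bigl(\epsilon^{-1}+\xi_++O(\epsilon)\bigr),&
 \rho&\eqdef\mu\,V_+(y-\hf)\,\Xi(y-1)/\Xi'(y),\\
 -\mu^{-1}a_-(y+\hf+\epsilon)&=\tilde\rho\,\bigl(\epsilon^{-1}+\xi_-+O(\epsilon)\bigr),&
 \tilde\rho&\eqdef-\mu^{-1}V_-(y+\hf)\,\Xi(y+1)/\Xi'(y).
\end{align*}
The poles cancel if and only if $Y$ has residue $\tilde\rho$ at $y+\hf$ and $-\rho$
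at $y-\hf$. Assume this, and let $Y_\pm$ be the constant terms of the Laurent
series of $Y$ at $y\pm\hf$. Since $a_\pm(y\pm\hf)=0$, we obtain
\begin{multline*}
 (\Hh f)(y+\hf)-\mu\,(\Hh f)(y-\hf)
 =(\tilde\rho-\rho)\bigl(f'(y+\hf)-\mu f'(y-\hf)\bigr)\\
 +(Y_+-Y_--\rho\,\xi_+-\tilde\rho\,\xi_-)\,f(y+\hf).
\end{multline*}
The value and the derivatives on the right can be prescribed independently.
Therefore invariance is {\em equivalent\/} to the following {\em locus equations\/},
for $j=1,\ldots,d$:
\begin{gather}
 \Res_{x=y_j\pm\frac12}Y=\pm\rho_j,\qquad
 \rho_j^2=-w(y_j)\,\frac{\Xi(y_j+1)\,\Xi(y_j-1)}{\Xi'(y_j)^2},\label{E1}\\
 Y_{j,+}-Y_{j,-}=\rho_j\left(\frac{w'(y_j)}{w(y_j)}+\frac{\Xi'(y_j+1)}{\Xi(y_j+1)}
 +\frac{\Xi'(y_j-1)}{\Xi(y_j-1)}-\frac{\Xi''(y_j)}{\Xi'(y_j)}\right).\label{E2}
\end{gather}
After a choice of signs for the $\rho_j$, \eqref{E1} determines the $\mu_j$, and it
determines $Y$ up to a constant. Then \eqref{E2} is a system of $d$ equations for
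$y_1,\ldots,y_d$. Each solution gives an operator preserving the subspace
\eqref{cond} of $\cV_{M_0+d}$. This subspace has dimension at least $M_0+1$. For
$d\le M_0+1$ the $2d$ evaluations are independent, so its codimension is exactly
$d$.

\subsection{arbitrary coordinates}
\label{sec:coord}

We prove Theorem \ref{thm3}. For the appearance of elliptic grids in rational
interpolation, see \cite{sz}. Write $\eta_j=\eta(x+j)$, and let $U$ be the
invariant subspace. The polynomials $f$ of degree at most $M-4$ form a space of
dimension $M-3>5c$. So some $f\ne0$ satisfies $f\eta^i\in U$ for $i=0,\ldots,4$.
With $(a_+,a_-)$ the extreme coefficients of $\Ht$, the functions
\[
 q_i\eqdef\Ht(f\eta^{i+1})-\eta\,\Ht(f\eta^i)=A_+\eta_1^i+A_-\eta_{-1}^i,\qquad
 A_\pm\eqdef a_\pm(x)f(x\pm1)(\eta_{\pm1}-\eta_0),
\]
are polynomials in $\eta$ for $i=0,\ldots,3$. They satisfy
\[
 q_{i+2}=(\eta_1+\eta_{-1})q_{i+1}-\eta_1\eta_{-1}q_i,\qquad
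 q_0q_2-q_1^2=A_+A_-(\eta_1-\eta_{-1})^2\ne0.
\]
Hence $\eta_1+\eta_{-1}$ and $\eta_1\eta_{-1}$ lie in $\mathbb C(\eta)$. In
particular $\eta_{j+1}+\eta_{j-1}=R(\eta_j)$ for a rational function $R$. The field
$F=\mathbb C(\eta_0,\eta_1)$ therefore contains every $\eta_j$ and has degree at
most two over $\mathbb C(\eta)$. It contains the coefficients of $\Ht$, by
Cramer's rule applied to $f,f\eta,f\eta^2$.

The shift is an automorphism of infinite order of the smooth projective curve
with function field $F$. So this curve has genus zero or one. In a suitable
uniformiser $z$ the shift is $z\mapsto z+1$ or $z\mapsto e^hz$ on $\mathbb P^1$, or
$z\mapsto z+h$ on a torus. If $F=\mathbb C(\eta)$, then $\eta$ is a M\"obius
transform of $z$. Otherwise the involution of $F$ over $\mathbb C(\eta)$ exchanges
$\eta_1$ and $\eta_{-1}$. By the recurrence it exchanges $\eta_j$ and $\eta_{-j}$
for all $j$, so it conjugates the shift to its inverse. After translating or
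rescaling $z$, it is thus $z\mapsto-z$, $z\mapsto1/z$ or $z\mapsto-z$ in the three
cases. Its fixed field is generated by $z^2$, $z+1/z$ or $\wp(z)$, respectively.
Theorem \ref{thm3} is proved.

\section{Quasi-Exactly Solvable Hamiltonian}

\subsection{existence in every codimension}

\begin{thm}\label{thm4}
Let $u$, $v$ and the coefficients of an undeformed operator $\Ht_0$ be real on the
real axis. Suppose that $\omega\ne0$ on $[\alpha-1,\beta+1]$, and that $w$ is
positive on $(\alpha,\beta)$ with simple zeros at $\alpha$ and $\beta$. Then for
every integer $1\le d<\beta-\alpha+1$ the locus equations have a real non-resonant
solution with
\[
 \alpha<y_1,\qquad y_j+1<y_{j+1},\qquad y_d<\beta.
\]
\end{thm}

\begin{proof}
Introduce the gaps $t_0=y_1-\alpha$, $t_j=y_{j+1}-y_j-1$ and $t_d=\beta-y_d$. They
range over the simplex $\Delta$ given by $t_i\ge0$ and
$\sum t_i=\beta-\alpha-d+1$. The function $\eta$ is finite and strictly monotone on
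$[\alpha-1,\beta+1]$, and $\br{x,y}/(x-y)$ has no zero there. So $\Xi$ is
non-resonant in the interior of $\Delta$, and we may take
\begin{equation}
 \rho_j=\gamma_j(t)\sqrt{t_{j-1}t_j},\label{rho}
\end{equation}
with $\gamma_j$ continuous and positive on all of $\Delta$.

We next construct $Y$. Averaging with the complex conjugate, we take $\cB_g$ real
for real $g$. Let $Y_0$ be the diagonal coefficient of \eqref{ansatz} for $Q=0$,
and let $C(x,z)=\eta'(z)/(\eta(x)-\eta(z))$. A suitable $Q$ gives
\[
 Y(x)=Y_0(x)-\sum_{z=y_j\pm\frac12}C(x,z)\Res_zY_0
 +\sum_j\rho_j\bigl(C(x,y_j+\hf)-C(x,y_j-\hf)\bigr),
\]
which satisfies \eqref{E1}. For $x\in[\alpha-\hf,\beta+\hf]$ the first two terms
together equal $-\frac1{2\pi i}\oint Y_0(z)C(x,z)\,\mathrm dz$, over a fixed contour
closely surrounding this interval. Therefore
\begin{equation}
 Y(x)=\sum_j\rho_j\left(\frac1{x-y_j-\frac12}-\frac1{x-y_j+\frac12}\right)
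 +Y_{\rm reg}(x),\label{Y}
\end{equation}
with $Y_{\rm reg}$ real and continuous on $[\alpha-\hf,\beta+\hf]\times\Delta$.

Put $\rho_0=\rho_{d+1}=0$ and $X_i=(\rho_i+\rho_{i+1})/t_i$. Collecting the terms
with a gap in the denominator, we find that the right side of \eqref{E2} minus
the left side equals
\[
 X_{j-1}-X_j+R_j,
\]
where $R_j$ is continuous on $\Delta$. So \eqref{E2} says that the numbers
$\Psi_i=X_i-\sum_{j\le i}R_j$, $0\le i\le d$, are all equal.

We use the standard fixed point argument for variational inequalities \cite{hs}.
For small $\epsilon>0$ let $\Delta_\epsilon\subset\Delta$ be given by $t_i\ge\epsilon$.
Send $t\in\Delta_\epsilon$ to the point of $\Delta_\epsilon$ nearest to $t+\Psi(t)$.
By Brouwer's theorem this map has a fixed point $t$. There
$\Psi(t)\cdot(t'-t)\le0$ for all $t'\in\Delta_\epsilon$, which means that
$\Psi_i=\max_k\Psi_k$ whenever $t_i>\epsilon$.

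Apply this to the largest gap, for which $\Psi_i$ is bounded independently of
$\epsilon$. It follows that all the $X_i$ are bounded independently of $\epsilon$.
By \eqref{rho}, so are all the ratios $t_{i\pm1}/t_i$. Hence every gap exceeds a
positive constant independent of $\epsilon$. For $\epsilon$ below this constant, all
the $\Psi_i$ are equal.
\end{proof}

The existence of such an interval, for given $d$, is an open condition on the
real operator $\Ht_0$. For a real sinusoidal coordinate and any $M_0$, it is met
by the $L=2$ operator whose numerator in \eqref{os} is
$\bigl(\eta(x)-\eta(\alpha-\hf)\bigr)\bigl(\eta(x)-\eta(\beta+\hf)\bigr)$. It is
therefore met by all nearby real undeformed operators with $L=3,4$. For real $h$
the interval can be arbitrarily long, so every codimension occurs. No similarity
transformation makes the resulting operator undeformed, since $Y$ has poles at
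points where $\omega^-\omega\,\omega^+\ne0$.

\subsection{hermitian examples with real shifts}

Take $\eta=x$, any $d\ge1$ and $M_0\ge2$, and an integer $N\ge M_0+d$. Choose
\begin{equation}
 V_+=(x-N)(x-\alpha+\hf)(x-b_+),\qquad V_-=x(x-\beta-\hf)(x-b_-),
\end{equation}
with $b_-<0$, $N+1<\alpha$ and $\alpha+d-1<\beta<b_+$. These are $L=3$ potentials. Let
$e_0$ be the constant for which
$\Ht_0=V_+(e^\partial-1)+V_-(e^{-\partial}-1)-e_0x$ preserves $\cV_{M_0}$. The function
$w$ is positive on $(\alpha,\beta)$ and on $(-\hf,N+\hf)$, and Theorem \ref{thm4}
applies.

To find $Y_{\rm reg}$, apply $\Hh$ to $x^{M_0}\Xi$ and use
\[
 \frac{\Xi(x\mp\frac12)\,\Xi(x\pm1)}{\Xi(x\pm\frac12)\,\Xi(x)}=1-\frac d{2x^2}+O(x^{-3}).
\]
Regularity at $\infty$ gives $Y_{\rm reg}=-V_+-V_--(e_0-d)x$, up to a constant.
Substituting \eqref{Y}, we see that \eqref{E2} is the condition for an equilibrium,
at $p_j=0$, of the classical Hamiltonian of Ruijsenaars--Schneider type
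\begin{equation}
 \sum_{j=1}^d\left(2\cosh p_j\sqrt{w(y_j)\prod_{k\ne j}\Bigl(1-\frac1{(y_j-y_k)^2}\Bigr)}
 -\int_{y_j-1/2}^{y_j+1/2}Y_{\rm reg}(x)\,\mathrm dx\right).
\end{equation}

Since $V_+(N)=V_-(0)=0$, the operator $\Hh$ restricts to the lattice
$x=0,\ldots,N$. The zeros of $\Xi$ lie to the right of $N+1$, so
\begin{equation}
 \phi_0(x)^2\eqdef\frac1{\Xi^+(x)\,\Xi^-(x)}\prod_{y=0}^{x-1}\frac{V_+(y)}{V_-(y+1)}
 \label{phi0}
\end{equation}
is positive on the lattice. The Hamiltonian
$\mathcal H=\phi_0\circ\Hh\circ\phi_0^{-1}$ is a real symmetric tridiagonal matrix. At
least $M_0+1$ of its eigenvectors are $\phi_0$ times a polynomial of degree at most
$M_0+d$ satisfying \eqref{cond}, however large $N$ is.

\section{Summary and the Recipe}

Above the threshold $n\ge4c+3$, every QES `Hamiltonian' in a coordinate
\eqref{list} has the form \eqref{nf}. For $n\ge4c+5$ no other coordinate without an
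integer period can occur. The construction of \cite{os} is the case $\Xi=1$. The
extended recipe is:
\begin{enumerate}
\item[(1)] Take a coordinate from \eqref{list} and an undeformed operator
preserving $\cV_{M_0}$.
\item[(2)] Fix $d\ge0$ and form the operator \eqref{ansatz}, with unknown
$\Xi\in\cV_d$ and $Q\in\cV_{2d}$.
\item[(3)] Impose \eqref{tm} for $j\le2d+1$. For non-resonant $\Xi$, solve the
locus equations \eqref{E1}--\eqref{E2} instead.
\item[(4)] Diagonalise $\Hh$ on its invariant subspace of $\cV_{M_0+d}$, which is
\eqref{cond} in the non-resonant case.
\item[(5)] Return to the Hamiltonian with a pseudo-groundstate, as in
\eqref{phi0}, restricting the parameters so that hermiticity holds.
\end{enumerate}
Some questions are left open. For $c\ge3$ we know only that the optimal
threshold in Theorem \ref{thm2} lies between $2c+3$ and $4c+3$. We have not counted
the solutions of the locus equations, nor established hermiticity of the
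deformed Hamiltonians for pure imaginary shifts.

\appendix
\section{Optimality of the Bounds}

\paragraph{equality in \eqref{bound}}
This example is a difference version of the monomial spaces of \cite{pt}. Let
$\eta=e^{hx}$ and $\Lambda_m=e^{-hm/2}e^{\partial/2}-e^{hm/2}e^{-\partial/2}$. The
operator $\Lambda_m$ multiplies $\eta^i$ by a constant, which vanishes only for
$i=m$. Hence
\begin{equation}
 \Ht=\eta^{r+1}\prod_{i=0}^{r-1}\Lambda_{(r+1)c+i}+\eta^{-r-1}\prod_{i=0}^{r-1}\Lambda_i
\end{equation}
preserves the span of $\eta^{(r+1)j+i}$ for $0\le j\le c$, $0\le i<r$. This space has
dimension $n=r(c+1)$ and codimension $c$ in $\cV_{(r+1)c+r-1}$.

Neither term of $\Ht$ kills a monomial whose exponent is $-1$ modulo $r+1$. On any
non-zero combination of such monomials, the powers of $\Ht$ produce poles of
unbounded order at $0$ and at $\infty$. So both strings are singular, and
\eqref{bound} is an equality with $s=2$, for all $r,c\ge1$. For $r=2$ the unbounded
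poles also exclude \eqref{tm}. Thus Theorem \ref{thm2} fails at $n=2c+2$ for every
$c\ge0$.

\medskip
We next show that it fails at $n=4c+2$ for $c=1,2$. Let $\eta=x$. It suffices to
find $\Ht$ such that $x\Ht$ has polynomial coefficients and the diagonal
coefficient of $\Ht$ has a pole at $0$. The diagonal coefficient of $\Ht^j$ then has
a pole of order exactly $j$ at $0$, since only the $j$-th power of the diagonal
term contributes to that order. Similarity transformations do not change this
coefficient. Regular operators have entire coefficients when $\eta=x$, so
\eqref{tm} is impossible.

\paragraph{the case $c=1$, $n=6$}
Let $U=\{f\in\cV_6\mid f(-1)+3f(0)+f(1)=0\}$ and
\begin{equation}
 x\Ht=(5x^2-10x+4)\,e^\partial+12-10x^2+(5x^2+10x+4)\,e^{-\partial}.
\end{equation}
The operator $\Ht$ maps $U$ into $\cV_5$ and reverses parity. All odd elements of
$\cV_6$ lie in $U$, and so do
\[
 \Ht x=0,\qquad\Ht x^3=4-10x^2,\qquad\Ht x^5=20-70x^2+20x^4.
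\]
Hence $U$ is invariant.

\paragraph{the case $c=2$, $n=10$}
Let $\lambda$ be a root of $55\lambda^2-29\lambda-24$, and put $\nu=-2(1+\lambda)/\lambda$.
Both numbers are irrational. Define $\Pi(t)=\prod_{i=-4}^4(t-i)$ and
\[
 K(x,y)=\Pi(x-y)\Bigl((xy+4)(xy+6)+\lambda\bigl((x-y)^2-25\bigr)\Bigr).
\]
Let $U\subseteq\cV_{11}$ be spanned by the functions $K(\cdot,y)$. We have
\begin{align*}
 K(1,y)+K(-1,y)&=-2\,\Pi(y)\bigl((1+\lambda)y^2-30(1-\lambda)\bigr),\\
 K(0,y)&=-\Pi(y)\,(\lambda y^2+24-25\lambda).
\end{align*}
So the functional $\chi(f)=f(1)+f(-1)+\nu f(0)$ vanishes on $U$. As $K$ is
antisymmetric, $\dim U$ is even, and thus at most $10$. The matrix
$K(x+i,x+j-5)$, $0\le i,j\le9$, is triangular with non-zero diagonal for generic
$x$. Hence $\dim U=10$.

For $a(x)=p_0+p_1(x-2)^2+p_2(x-2)^4$ put
\begin{equation}
 \Ht=x^{-1}\bigl(a(x)(e^\partial-1)+a(-x)(e^{-\partial}-1)+(2+\nu)a(0)\bigr)-\gamma x.
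\end{equation}
Here $\gamma$ is the rational linear combination of the $p_i$ which removes
$x^{12}$ from $\Ht x^{11}$. Then $\Ht U\subseteq\cV_{11}$. The polynomial
$\Ht_xK-\Ht_yK$ is symmetric, is even under $(x,y)\mapsto(-x,-y)$, and vanishes
for $x-y=0,\pm1,\pm2,\pm3$. For $x-y=4$ it equals
\[
 \Pi(5)(x-1)(x-2)(x-3)\bigl(a(x)-a(4-x)\bigr)=0.
\]
It has degree at most $11$ in each variable, so it is of the form
$\Pi(x-y)(x-y)(s_0+s_1xy)$. The two linear conditions $s_0=s_1=0$ have a non-zero
solution $(p_0,p_1,p_2)$. For this solution $\Ht_xK=\Ht_yK$, so $\Ht$ preserves $U$.

The diagonal coefficient has residue $\nu a(0)$ at $0$. Suppose that $a(0)=0$. Then
by parity
\[
 \chi(\Ht f)=\xi\bigl(f(1)-f(-1)\bigr)+a(1)\bigl(f(2)-f(-2)\bigr)
\]
for a constant $\xi$, and this functional vanishes on $U$. Taking $f=K(\cdot,4)$
gives $a(1)(8+11\lambda)=0$, so $a(1)=0$. Taking $f=K(\cdot,5)$ then gives
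$\xi\,(11\lambda-1)=0$, so $\xi=0$. But now $a=x(x-1)(x-3)(x-4)$ after rescaling, and
for this $a$ we have $\xi\in-12\nu+\mathbb Q$. This is a contradiction. Hence
$a(0)\ne0$, as required.

\end{document}
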